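\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\bD}{\mathrm{b}D}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{nott}[deff]{Notation}
\newtheorem{oss}[deff]{Remark}
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
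\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title{Henkin's Theorem on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 32M15, 32A38, 46J15, 46B03, 47A13}

\begin{document}

\begin{abstract}
We prove that Henkin's theorem for positive measures holds on a bounded symmetric domain $D$ if and only if $D$ is a product of Euclidean balls. On every other $D$ we construct a Jensen measure for the origin and a bounded sequence of polynomials which tends to $0$ on $D$, but converges almost everywhere to a unimodular function. This answers the $A$-measure problem in the negative, also for smooth convex domains in $\C^3$. The same dichotomy governs the linear structure of the algebras of $D$: products of balls are the only $D$ for which the natural predual of $H^\infty(D)$ is complemented in its bidual, and the only $D$ for which $A(D)$ is isomorphic to a complemented subspace of the algebra of some product of balls.
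\end{abstract}
\maketitle

\section{Introduction}

Let $\Db$ be the unit disc and $\T$ its boundary. A bounded sequence in the disc algebra which tends to $0$ on $\Db$ also tends to $0$ in the weak-$*$ topology of $L^\infty(\T)$. This fact and the theorem of F.\ and M.\ Riesz give very different roles to absolutely continuous and singular measures. The former carry boundary values of $H^\infty$ functions, and lead to the functional calculus of Sz.-Nagy and Foia\c s~\cite{NagyFoias}. For the latter, which include the Clark measures of inner functions, the holomorphic polynomials are dense in $L^2$.

Let now $D$ be a bounded domain in $\C^m$, and let $A(D)$ be the algebra of continuous functions on the closure $\Cl(D)$ which are holomorphic on $D$. A \emph{Montel sequence} is a bounded sequence in $A(D)$ which tends to $0$ pointwise on $D$. A measure $\mu$ on $\Cl(D)$ is a \emph{Henkin measure}, or $A$-measure, if
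\[
\lim_{k\to\infty}\int f_k\,\dd\mu=0
\]
for every Montel sequence $(f_k)$. Every measure which represents a point of $D$ has this property. When $D$ is a ball, G.\ M.\ Henkin~\cite{Henkin} proved that a measure which is absolutely continuous with respect to a Henkin measure is again Henkin. B.\ Cole and R.\ M.\ Range~\cite{ColeRange} then showed that the Henkin measures are those which are absolutely continuous with respect to some representing measure, and that this holds on strictly pseudoconvex domains as well (cf.~\cite[Chapter 9]{Rudin}). Henkin used his theorem to prove that the ball and bidisc algebras are not isomorphic Banach spaces. The two theorems are also basic tools in the Clark theory of the ball developed by A.\ B.\ Aleksandrov and E.\ Doubtsov~\cite{AD}.

In extending Clark theory to bounded symmetric domains~\cite{Calzi1,Calzi2}, M.\ Calzi raised the question whether these tools remain available (cf.\ the introduction of~\cite{Calzi1}). For complex measures both theorems fail as soon as the rank is at least $2$, simply because the boundary contains analytic discs (Remark~\ref{oss:complex}). The substantial question concerns positive measures, and is known as the $A$-measure problem:
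\begin{quote}
\emph{If $\mu$ is a positive Henkin measure and $\nu\ll\mu$, must $\nu$ be Henkin?}
\end{quote}
Boundary discs are not an obstruction in themselves, since the answer is affirmative on polydiscs (cf.~\cite{Bekken,KosiekOctavio} and~\cite[Theorem 1.4]{Eschmeier}). That result underlies the $H^\infty$ calculus of commuting contractions; see~\cite{Foks} for a recent use. An affirmative answer in great generality is asserted in~\cite{KosiekRudol}, and we know of no earlier counterexample on a convex domain.

In this paper we solve the problem for all bounded symmetric domains. By Theorem~\ref{teo:main}, \emph{the answer is affirmative if and only if $D$ is a product of balls}. On any other $D$ there are a Jensen measure $\rho$ for the origin, carried by the \v Silov boundary, and a Montel sequence which converges $\rho$-almost everywhere to a unimodular function. The same happens on a convex domain in $\C^3$ with $C^\infty$ boundary (Example~\ref{ex:smooth}). In particular, no general affirmative statement can cover all convex domains.

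The failure cannot be repaired by a change of linear coordinates in the function spaces. We show that the natural predual of $H^\infty(D)$ is complemented in its bidual only for products of balls (for the disc, cf.~\cite{Ando}). We also show that, for any other $D$, the Banach space $A(D)$ is not isomorphic to a complemented subspace of the algebra of any product of balls. For instance, the algebra of the three-dimensional Lie ball differs from all polydisc algebras. This continues the isomorphic classification begun by Henkin and carried out for polydiscs by J.\ Bourgain~\cite{Bourgain}.

The measure $\rho$ lives on a family of circles which bound one-dimensional boundary components. These are the circles whose bundles obstruct the density of polynomials for the Clark measures of~\cite{Calzi2}. In a polydisc they have finitely many directions, while in an irreducible domain of higher rank their direction can turn continuously. We make them spiral at infinitely many scales, so that polynomials of very high order resonate with the spirals. The spirals are produced by the recursion behind the Rudin--Shapiro polynomials~\cite{RudinShapiro}, and their iteration is in the spirit of Nash's twists~\cite{Nash}. The resonating polynomials are power sums of the roots of an algebraic equation, and a general position argument keeps them uniformly bounded.

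The paper is organized as follows. Section~\ref{sec:2} fixes the notation and treats products of balls. Section~\ref{sec:3} contains the main construction. It takes place on the domain of symmetric $2\times 2$ matrices and requires no knowledge of symmetric domains. In Section~\ref{sec:4} we pass to general domains and give some consequences.

\section{Products of Balls}\label{sec:2}

\begin{nott}\label{not:1}
From now on, $D$ is a bounded symmetric domain in $\C^m$, in its circular convex realization, and $\bD$ is its \v Silov boundary. Measures are complex Radon measures on $\Cl(D)$. Integrals over compact groups refer to the normalized Haar measure.

A probability measure $\rho$ is \emph{representing} if $\int f\,\dd\rho=f(0)$ for every $f\in A(D)$. It is \emph{Jensen} if $\log\abs{f(0)}\leq\int\log\abs f\,\dd\rho$ for every $f\in A(D)$. Jensen measures are representing, as one sees by testing on exponentials. A measure $\mu$ is \emph{strongly Henkin} if every $\nu\ll\mu$ is Henkin, that is, if Montel sequences tend to $0$ weak-$*$ in $L^\infty(\abs\mu)$.

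We write $\Nc(D)$ for the closed subspace of $A(D)^*$ formed by the functionals which tend to $0$ on Montel sequences. Put $R_sf=f(s\,\cdot\,)$ for $0<s<1$. If $(f_k)$ is bounded and $s_k\to1$, then $(f_k-R_{s_k}f_k)$ is a Montel sequence. Hence $\nu\in\Nc(D)$ if and only if $R_s^*\nu\to\nu$ in norm as $s\to1$. It follows that $\Nc(D)$ is the closed span of the Taylor coefficients at $0$. Thus it is separable, and its dual is $H^\infty(D)$ under the pairing $\lim_{s\to1}\nu(R_sf)$.

A subspace $Y$ of a Banach space $X$ is \emph{separably fixed} if some bounded operator on $X$ with separable range is the identity on $Y$.
\end{nott}

\begin{teo}\label{teo:balls}
If $D$ is a product of Euclidean balls, then the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] every positive Henkin measure is strongly Henkin;
\item[\textnormal{(2)}] $\Nc(D)$ is complemented in $A(D)^*$;
\item[\textnormal{(3)}] every separable subspace of $A(D)^*$ is separably fixed.
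\end{enumerate}
\end{teo}

This is the classical half of our characterization. It follows the pattern of the decompositions known for balls and polydiscs~\cite{Rudin,Bekken,KosiekOctavio}, and we prove it in order to have it in this exact form. We need two known lemmas. The first is the core of Henkin's argument.

\begin{lem}\label{lem:toeplitz}
Let $B$ be the unit ball of $\C^m$ and $\psi$ a polynomial in $z$ and $\overline z$. There is a bounded operator $T_\psi$ on $A(B)$ such that $\psi f_k-T_\psi f_k\to0$ uniformly on $\Cl(B)$ for every Montel sequence $(f_k)$.
\end{lem}

\begin{proof}
Let $\beta$ be the normalized surface measure, and let $T_\psi f$ be the Cauchy--Szeg\H o integral of $\psi f$. Then
\[
(\psi f-T_\psi f)(z)=\int K_zf\,\dd\beta,\qquad K_z(\zeta)=\frac{\psi(z)-\psi(\zeta)}{(1-\langle z,\zeta\rangle)^m}.
\]
Since $\abs{z-\zeta}^2\leq2\abs{1-\langle z,\zeta\rangle}$, the $K_z$ are bounded in $L^p(\beta)$ for $1<p<m/(m-1/2)$. By Vitali's theorem, $z\mapsto K_z$ is continuous from $\Cl(B)$ into $L^1(\beta)$. So $T_\psi$ acts boundedly on $A(B)$, and the $K_z$ form a compact subset of $L^1(\beta)$. A Montel sequence tends to $0$ weak-$*$ in $L^\infty(\beta)$, as one checks on monomials, hence uniformly on this compact set.
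\end{proof}

The second is the decomposition of Glicksberg, K\"onig and Seever, together with Forelli's lemma (cf.~\cite[Sections 9.4 and 9.5]{Rudin}).

\begin{lem}\label{lem:GKS}
Let $A$ be a uniform algebra on a compact space, and let $K$ be the set of probability measures which represent a given character of $A$. Every measure $\nu$ splits uniquely, and linearly, as $\nu_a+\nu_s$, where $\nu_a$ is absolutely continuous with respect to some element of $K$ and $\nu_s$ is singular with respect to all of them. There is a sequence $(u_k)$ in the unit ball of $A$ which tends to $0$ almost everywhere for $\abs{\nu_s}$, and to $1$ almost everywhere for each element of $K$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{teo:balls}]
Write $D=B_1\times\cdots\times B_r$ and $z=(z_1,\dots,z_r)$. For $I\subseteq\{1,\dots,r\}$, let $R_{I,s}$ be the operator which dilates by $s$ the variables $z_i$ with $i\in I$. A bounded sequence $(f_k)$ in $A(D)$ is \emph{$I$-Montel} if $\norm{R_{I,s}f_k}\to0$ for every $s<1$. We define $I$-Henkin measures and the space $\Nc_I\subseteq A(D)^*$ accordingly. As before, $R_{I,s}^*\nu\to\nu$ in norm for $\nu\in\Nc_I$. Given $i$, we write $D'$ for the product of the balls other than $B_i$.

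Let $\psi$ be a polynomial in $z_i$ and $\overline{z_i}$, and let $T_\psi$ act on $A(D)$ in the variable $z_i$. Apply Lemma~\ref{lem:toeplitz} with the other variables frozen at points which depend on $k$. This gives
\begin{equation}\label{eq:hankel}
\norm{\psi f_k-T_\psi f_k}_{C(\Cl(D))}\to0\qquad\text{for every $\{i\}$-Montel sequence $(f_k)$.}
\end{equation}
Hence $(\psi-T_\psi)(1-R_{\{i\},s})\to0$ in operator norm as $s\to1$, and $T_\psi$ preserves $\{i\}$-Montel sequences. Since $T_\psi$ commutes with dilations of the other variables, it preserves $I$-Montel sequences for every $I$.

\textsc{Step I} We show, by induction on $r$, that if $\mu$ is positive and $I$-Henkin, then every $\nu\ll\mu$ is $I$-Henkin. This contains (1). The case $r=0$ is trivial. Polynomials in $z$ and $\overline z$ are dense in $L^1(\mu)$. It is therefore enough to prove that, if $\nu\ll\mu$ is $I$-Henkin and $\psi$ is as above, then $\psi\nu$ is $I$-Henkin.

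Take an $I$-Montel sequence $(f_k)$, put $R=R_{\{i\},s}$, and write
\[
\psi f_k=\psi Rf_k+T_\psi(1-R)f_k+(\psi-T_\psi)(1-R)f_k.
\]
The third term is uniformly small if $s$ is close to $1$. The second is $I$-Montel, so its $\nu$-integral tends to $0$. Uniformly in $k$, the first term is approximated by finite sums $\sum_\gamma s^{\abs\gamma}\psi z_i^\gamma f_{k,\gamma}$, where each $(f_{k,\gamma})_k$ is $(I\setminus\{i\})$-Montel on $D'$. The image of $\mu$ on $\Cl(D')$ is positive and $(I\setminus\{i\})$-Henkin, and the image of $\psi z_i^\gamma\nu$ is absolutely continuous with respect to it. By induction, $\int\psi z_i^\gamma f_{k,\gamma}\,\dd\nu\to0$. Hence $\int\psi f_k\,\dd\nu\to0$.

\textsc{Step II} Take $I\neq\emptyset$. The elements of $A(D)$ which are constant on the set where $z_i=0$ for all $i\in I$ form a uniform algebra on $\bD$, and the value of the constant is a character. Let $K_I$ be the set of its representing measures. For a measure $\nu$ on $\bD$, put $\Pi_I\nu=\nu_a$, and take $(u_k)$ as in Lemma~\ref{lem:GKS}.

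For $\rho\in K_I$, the integral $\int f\,\dd\rho$ does not change if we set $z_i=0$, $i\in I$, in $f\in A(D)$. So $\rho$ is $I$-Henkin, and so is $\nu_a$ by \textsc{Step I}. The character tends to $1$ on $(u_k)$, so $(1-u_k)$ is $I$-Montel by the Schwarz--Pick lemma. Consequently, if $\nu$ is $I$-Henkin, then
\begin{equation}\label{eq:CR}
\int f\,\dd\nu_s=\lim_{k\to\infty}\int(1-u_k)f\,\dd\nu=0\qquad(f\in A(D)).
\end{equation}
This applies in particular when $\nu$ annihilates $A(D)$. Thus $\Pi_I$ induces a contractive projection of $A(D)^*$ onto $\Nc_I$, and (2) follows.

\textsc{Step III} We prove (3) by induction on $r$. Let $Y\subseteq A(D)^*$ be separable. Put $Q_0=1$ and $Q_i=(1-\Pi_{\{i\}})Q_{i-1}$, so that
\[
1=\sum_{i=1}^r\Pi_{\{i\}}Q_{i-1}+Q_r.
\]
It suffices to find, for each summand, an operator with separable range which agrees with it on $Y$.

The space $A(D)$ is the injective tensor product of $A(B_i)$ and $A(D')$. Its dual is therefore the space of integral operators from $A(B_i)$ into $A(D')^*$ (cf.~\cite[Section VIII.2]{DiestelUhl}). By the ideal property, composition with a bounded operator $p$ on $A(D')^*$ is a bounded operator $\widetilde p$ on $A(D)^*$. By induction, choose $p$ with separable range which fixes all the functionals $\nu(z_i^\gamma\otimes\,\cdot\,)$ with $\nu\in\Pi_{\{i\}}Q_{i-1}Y$. Then $\widetilde p$ fixes these $\nu$. The space $\Nc_{\{i\}}$ is the closed span of the tensor products of a Taylor coefficient in $z_i$ with an element of $A(D')^*$, so $\widetilde p(\Nc_{\{i\}})$ is separable. Hence $\widetilde p\,\Pi_{\{i\}}Q_{i-1}$ is as required.

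Next, suppose that $\nu$ annihilates $A(D)$ and is singular with respect to every element of $K_{\{1\}}\cup\dots\cup K_{\{r\}}$. Take $(u_k)$ for $I=\{i\}$. By~\eqref{eq:hankel},
\[
\int\psi f\,\dd\nu=\lim_{k\to\infty}\int\psi(1-u_k)f\,\dd\nu=\lim_{k\to\infty}\int T_\psi((1-u_k)f)\,\dd\nu=0
\]
for $f\in A(D)$. So $\psi\nu$ has the same two properties as $\nu$. Repeating this for each $i$, we get $\nu=0$. Therefore the \emph{measure} $Q_r\nu$ depends only on the functional defined by $\nu$, and $Q_r$ lifts to a bounded map from $A(D)^*$ into the measures on $\bD$. It maps $Y$ into $L^1(\mu)$ for some finite positive measure $\mu$. Taking the part of $Q_r\nu$ which is absolutely continuous with respect to $\mu$ gives the last operator.
\end{proof}

\section{Symmetric $2\times2$ Matrices}\label{sec:3}

\begin{nott}
Let $D_0$ be the domain of complex symmetric $2\times2$ matrices of operator norm $<1$. Its \v Silov boundary $\bD_0$ consists of the symmetric unitary matrices. For functions on $\bD_0$, $\norm{\,\cdot\,}$ is the supremum norm.

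Let $S$ be the unit sphere of $\C^2$. Vectors are columns, $\langle x,y\rangle=x_1\overline{y_1}+x_2\overline{y_2}$, and
\[
\check x=(-x_2,x_1),\qquad x^\perp=(-\overline{x_2},\overline{x_1}).
\]
The map $x\mapsto x^\perp$ is antilinear, and $x^{\perp\perp}=-x$. For $x\in S$ and $\abs w\leq1$, put
\[
E(x,w)=xx^T+w\,x^\perp(x^\perp)^T.
\]
This is $U\operatorname{diag}(1,w)U^T$, where $U$ is the unitary matrix with columns $x$ and $x^\perp$. Thus $E(x,\,\cdot\,)$ is an analytic disc in $\partial D_0$ with boundary in $\bD_0$. For $y\in\C^2$,
\begin{equation}\label{eq:E}
\langle E(x,w)\overline y,y\rangle=\langle x,y\rangle^2+w\langle x^\perp,y\rangle^2.
\end{equation}
Conversely, let $Z\in\bD_0$ and $Z\overline x=x$. Then $U^*Z\overline U$ is unitary and fixes $(1,0)$, so that $Z=E(x,w)$ with $w=\check x^TZ\check x\in\T$.
\end{nott}

\begin{teo}\label{teo:model}
The following hold:
\begin{enumerate}
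\item[\textnormal{(1)}] there are a Jensen measure $\rho$ on $\bD_0$ and a Montel sequence of polynomials which converges $\rho$-almost everywhere to a unimodular function;
\item[\textnormal{(2)}] $\Nc(D_0)$ is not separably fixed in $A(D_0)^*$.
\end{enumerate}
\end{teo}

Both assertions come from one construction, which depends on an integer $n\geq1$. It yields a family of boundary discs on which the first $n$ Taylor coefficients in $w$ are controlled from inside $D_0$, while the others are not. Assertion (1) uses only the case $n=1$.

Let $G$ be the group of $2n$-th roots of unity, and let $\Sigma=G^\N\times\T$, with points $\sigma=((\omega_k)_{k\geq0},\lambda)$. Let $\Ac$ be the algebra of trigonometric polynomials $H(\sigma,w)$ on $\Sigma\times\T$ which contain no negative powers of $w$. The norms $\norm{\,\cdot\,}_p$ refer to $L^p(\Sigma\times\T)$.

\begin{prop}\label{prop:construction}
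There are a continuous map $v\colon\Sigma\to S$, integers $M_k\to\infty$, and linear maps $L_k$ from $\Ac$ into the holomorphic polynomials, with the following properties. Put
\[
\Gamma(\sigma,w)=E(v(\sigma),w),\qquad\chi_k=\omega_k^2\lambda^{2M_k},\qquad U_k=\chi_k^n\exp(w\overline{\chi_k}-1).
\]
Then, for every $H\in\Ac$:
\begin{enumerate}
\item[\textnormal{(1)}] the image $\rho$ of the Haar measure of $\Sigma\times\T$ under $\Gamma$ is a Jensen measure;
\item[\textnormal{(2)}] $(L_kH)$ is a Montel sequence, and $\limsup_k\norm{gL_kH}\leq3\norm{(g\circ\Gamma)H}_\infty$ for every $g\in C(\bD_0)$;
\item[\textnormal{(3)}] $\norm{(L_kH)\circ\Gamma-U_kH}_2\to0$;
\item[\textnormal{(4)}] for $\phi\in L^1(\Sigma)$ and every integer $j<n$, the functional $f\mapsto\int_{\Sigma\times\T}\phi\,\overline w^j(f\circ\Gamma)$ belongs to $\Nc(D_0)$.
\end{enumerate}
\end{prop}

The proof requires three lemmas. Let $\Vc$ be the set of polynomial maps $v\colon\C\to\C^2$ with $v(0)=0$ and $v(\T)\subseteq S$. By Schwarz's lemma, $\abs{v(\lambda)}\leq\abs\lambda$ on $\Db$. For $v\in\Vc$, an integer $M>\deg v$, and $c\in\C$, define on $\T$
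\[
\kappa_v(\lambda)=\langle\lambda v'(\lambda),v(\lambda)\rangle,\qquad
v[M,c](\lambda)=\frac{v(\lambda)+c\lambda^Mv(\lambda)^\perp}{\sqrt{1+\abs c^2}}.
\]
For $l\in\Z$ and $j\geq0$, define a functional on $A(D_0)$ by
\[
\Phi_{l,j}(v)\colon f\mapsto\int_{\T^2}\lambda^l\overline w^jf(E(v(\lambda),w))\,\dd\lambda\,\dd w.
\]

\begin{lem}\label{lem:twist}
Let $v\in\Vc$ have degree $\leq d$, and let $M>d$. Then:
\begin{enumerate}
\item[\textnormal{(1)}] $\kappa_v$ is real and $\geq1$, and $v[M,c]$ is an element of $\Vc$ of degree $<M$;
\item[\textnormal{(2)}] if $M\to\infty$ while $M\abs c^2=a$ is fixed, then $v[M,c]\to v$ and $\kappa_{v[M,c]}\to\kappa_v+a$ uniformly on $\T$;
\item[\textnormal{(3)}] $\Phi_{l,j}(v)\in\Nc(D_0)$, and $\Phi_{l,j}$ is norm continuous on the elements of $\Vc$ of degree $\leq d$;
\item[\textnormal{(4)}] if $j<n$, then $\frac1{2n}\sum_{\omega\in G}\Phi_{l,j}(v[M,\omega c])\to\Phi_{l,j}(v)$ in norm as $c\to0$, uniformly in $M$.
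\end{enumerate}
\end{lem}

\begin{proof}
(1) The tangential derivative of $\abs v^2$ vanishes on $\T$, so $\kappa_v$ is real. The radial derivative is $2\kappa_v$, and it is at least $2$ because $\abs{v(\lambda)}\leq\abs\lambda$. The powers of $\lambda$ in $\lambda^Mv^\perp$ lie between $M-d$ and $M-1$, and $v,v^\perp$ are orthonormal.

(2) Since $\langle v^\perp,v\rangle=0$, differentiation gives $(1+\abs c^2)\kappa_{v[M,c]}=\kappa_v+M\abs c^2+O(\abs c)$, with a constant which depends only on $v$.

(3) Let $f$ be a homogeneous polynomial of degree $p\geq j$. The coefficient of $w^j$ in $f(E(x,w))$ is a polynomial of degree $2(p-j)$ in $x$ and $2j$ in $\overline x$, homogeneous in each. After the substitution $x=v(\lambda)$, all powers of $\lambda$ are at least
\begin{equation}\label{eq:power}
2(p-j)-2jd.
\end{equation}
So $\Phi_{l,j}(v)$ vanishes on $f$ when $2(p-j)-2jd+l>0$. The functionals with this vanishing property form a finite-dimensional subspace $X$ of $\Nc(D_0)$, which depends only on $d,l,j$. On $X$, weak-$*$ convergence is norm convergence.

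(4) Substitute instead $x=v[M,\omega c](\lambda)$ and expand. Consider a term with $s$ factors taken from $\omega c\lambda^Mv^\perp$ and $t\leq2j$ factors taken from its conjugate. It survives the mean over $G$ only if $2n$ divides $s-t$. As $t<2n$, this forces $s\geq t$. The powers of $\lambda$ in this term are at least
\[
(2(p-j)-s)-sd+(s-t)M-(2j-t)d+t=2(p-j)-2jd+(s-t)(M-d-1),
\]
which is not less than~\eqref{eq:power}. Hence the means in (4) lie in $X$. They converge weak-$*$ to $\Phi_{l,j}(v)$, because $v[M,\omega c]\to v$ uniformly in $M$ and $\lambda$.
\end{proof}

\begin{deff}
A finite family $(v_\alpha)_{\alpha\in F}$ in $\Vc$ is \emph{generic} if:
\begin{enumerate}
\item[(a)] $v_\alpha(\lambda)\neq\pm v_{\alpha'}(\lambda')$ for distinct $(\alpha,\lambda),(\alpha',\lambda')\in F\times\T$;
\item[(b)] for every $Z\in\bD_0$, at most three pairs $(\alpha,\lambda)\in F\times\T$ satisfy $Z\overline{v_\alpha(\lambda)}=v_\alpha(\lambda)$.
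\end{enumerate}
\end{deff}

\begin{lem}\label{lem:generic}
Every finite family in $\Vc$ with degrees $\leq d$ is a limit of generic families with degrees $\leq d+3$.
\end{lem}

\begin{proof}
For $c=(c_{\alpha,i})\in(\C^4)^F$, put
\[
v_\alpha^c=v_\alpha[d+1,c_{\alpha,1}][d+2,c_{\alpha,2}][d+3,c_{\alpha,3}][d+4,c_{\alpha,4}].
\]
This element of $\Vc$ has degree $\leq d+3$ and depends smoothly on $c$. On $\T$,
\begin{equation}\label{eq:variation}
v_\alpha^c=v_\alpha+\Big(\sum_{i=1}^4c_{\alpha,i}\lambda^{d+i}\Big)v_\alpha^\perp+O(\abs c^2).
\end{equation}
Moreover, $\Im\langle v_\alpha^c(\ee^{it}\lambda),v_\alpha^c(\lambda)\rangle=t\kappa_{v_\alpha^c}(\lambda)+O(t^2)$, uniformly for $\abs c\leq1$. So there is $\eta>0$ such that
\begin{equation}\label{eq:separation}
\langle v_\alpha^c(\lambda'),v_\alpha^c(\lambda)\rangle\notin\R\qquad\text{if $\lambda,\lambda'\in\T$, $0<\abs{\lambda-\lambda'}\leq\eta$, $\abs c\leq1$.}
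\end{equation}

For $q\in\{2,4\}$, let $\Lambda_q$ be the open set of $q$-tuples in $F\times\T$ in which entries with the same index are more than $\eta$ apart. Consider
\[
\mathrm{ev}_q\colon\big(c,(\alpha_j,\lambda_j)_{j\leq q}\big)\mapsto\big(v^c_{\alpha_j}(\lambda_j)\big)_{j\leq q}\in S^q.
\]
The tangent space of $S$ at $x$ is $i\R x\oplus\C x^\perp$. Take $c=0$ and a tuple in $\Cl(\Lambda_q)$. By~\eqref{eq:variation} and Lagrange interpolation, the derivatives in $c$ span $\prod_j\C v_{\alpha_j}(\lambda_j)^\perp$. The derivative in $\lambda_j$ supplies the remaining direction of the $j$-th factor, since $\kappa_{v_{\alpha_j}}\neq0$. By compactness, $\mathrm{ev}_q$ is a submersion on $\{\abs c<\eps\}\times\Lambda_q$ for some $\eps\in(0,1)$.

Let $\theta\colon Y\to S^q$ be a smooth map from a compact manifold of dimension $<2q$. The solutions of $\mathrm{ev}_q=\theta$ form a manifold whose dimension is $8\abs F+q+\dim Y-3q<8\abs F$. Its projection on the space of the parameters $c$ is therefore negligible. We apply this to
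\[
S\times\{\pm1\}\ni(x,\pm1)\mapsto(x,\pm x)
\]
and to
\[
U(2)\times(S\cap\R^2)^3\ni(U,y_2,y_3,y_4)\mapsto(U(1,0),Uy_2,Uy_3,Uy_4),
\]
whose domains have dimensions $3$ and $7$. The components of a tuple in either image have real scalar products. By~\eqref{eq:separation}, for almost every small $c$, no tuple of \emph{distinct} points of $F\times\T$ is sent into these images.

The first map gives (a). For $Z\in\bD_0$, the map $x\mapsto Z\overline x$ is an antiunitary involution. Its fixed space is thus $U\R^2$ for some $U\in U(2)$, and $U(1,0)$ may be taken to be any unit vector of that space. So the second map gives (b).
\end{proof}

We come to the resonating polynomials. Let $(v_\alpha)_{\alpha\in F}$ be generic, with degrees $\leq d$. Write $v^\sharp(\mu)=\overline{v(\overline\mu)}$ and put
\[
Q_\alpha(Z,\mu)=v_\alpha^\sharp(1/\mu)^TZv_\alpha^\sharp(1/\mu),\qquad
W_\alpha(Z,\mu)=\check v_\alpha(\mu)^TZ\check v_\alpha(\mu).
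\]
Then $\mu^{2d}(1-Q_\alpha(Z,\mu))$ is a monic polynomial in $\mu$ of degree $2d$, whose other coefficients are linear in $Z$. If it vanishes at $\mu$, we call $(\alpha,\mu)$ a \emph{root} of $Z$. Roots are counted with multiplicity.

Let $H=(H_\alpha)$ be a family of Laurent polynomials in $(\lambda,w)$ with no negative powers of $w$. For $N$ so large that all the $\lambda^NH_\alpha$ are polynomials, put
\[
(S_NH)(Z)=\sum_{(\alpha,\mu)\text{ root of }Z}\mu^NH_\alpha(\mu,W_\alpha(Z,\mu)).
\]
By the theorem on symmetric functions, $S_NH$ is a holomorphic polynomial in $Z$.

\begin{lem}\label{lem:trace}
With this notation, the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $S_NH\to0$ locally uniformly on $D_0$ as $N\to\infty$;
\item[\textnormal{(2)}] for every $g\in C(\bD_0)$,
\[
\limsup_{N\to\infty}\norm{gS_NH}\leq3\max_{\alpha\in F,\ \lambda,w\in\T}\abs{g(E(v_\alpha(\lambda),w))H_\alpha(\lambda,w)};
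\]
\item[\textnormal{(3)}] fix $\alpha\in F$, $\lambda,\omega\in\T$ and $a>0$, and put $x_M=v_\alpha[M,\omega\sqrt{a/M}](\lambda)$. For all but finitely many $w\in\T$, as $M\to\infty$,
\[
(S_{2nM}H)(E(x_M,w))=\lambda^{2nM}\exp\Big(\frac{na}{\kappa_{v_\alpha}(\lambda)}\big(w\,\overline\omega^2\overline\lambda^{2M}-1\big)\Big)H_\alpha(\lambda,w)+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\abs\mu\geq1$, the modulus of $Q_\alpha(Z,\mu)$ is at most $\abs\mu^{-2}$ times the operator norm of $Z$. So all roots of $Z\in\Cl(D_0)$ have $\abs\mu\leq1$, and the inequality is strict if $Z\in D_0$. Since roots depend continuously on $Z$, (1) follows.

For $\lambda\in\T$ we have $Q_\alpha(Z,\lambda)=\langle Z\overline{v_\alpha(\lambda)},v_\alpha(\lambda)\rangle$. Hence $(\alpha,\lambda)$ is a root of $Z\in\bD_0$ if and only if $Z\overline{v_\alpha(\lambda)}=v_\alpha(\lambda)$. In that case, differentiating along $\T$ and using the symmetry of $Z$, we get
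\begin{equation}\label{eq:simple}
\lambda\,\partial_\mu Q_\alpha(Z,\lambda)=-2\kappa_{v_\alpha}(\lambda)\neq0.
\end{equation}
Thus unimodular roots are simple, and there are at most three of them.\footnote{They are the atoms of the Clark measures, at the point $1$, of the self-maps $\lambda\mapsto v_\alpha(\lambda)^T\overline Zv_\alpha(\lambda)$ of $\Db$.}

(2) Let $\abs{gS_NH}$ attain its maximum at $Z_N\in\bD_0$. Along a subsequence which realizes the upper limit, we may assume that $Z_N\to Z$ and that the roots of $Z_N$ converge to those of $Z$. The terms whose roots converge inside $\Db$ tend to $0$. At most three terms remain, and in each of them $\abs{\mu^N}\leq1$. If $(\alpha,\lambda)$ is the limit of one of these roots, then $Z=E(v_\alpha(\lambda),w)$ with $w=W_\alpha(Z,\lambda)\in\T$. This proves (2).

(3) Put $x=v_\alpha(\lambda)$. We first check that, for all but finitely many $w\in\T$, the only unimodular root of $E(x,w)$ is $(\alpha,\lambda)$. Let $(\alpha',\lambda')$ be another one, and put $y=v_{\alpha'}(\lambda')$. By~\eqref{eq:E},
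\[
\langle x,y\rangle^2+w\langle x^\perp,y\rangle^2=1.
\]
The moduli of the two terms add up to $1$, so both terms are non-negative and $\langle y,x\rangle$ is real. The second term is non-zero by (a), so $y$ determines $w$. Suppose that the polynomial $\langle v_{\alpha'}(\,\cdot\,),x\rangle$ were real at infinitely many points of $\T$. Then it would be real on $\T$, hence constant, hence zero. So $v_{\alpha'}$ would be $x^\perp$ times a non-constant finite Blaschke product. It would then take opposite values on $\T$, against (a). Only finitely many $y$, and hence finitely many $w$, can therefore occur.

Fix any other $w$, and put $Z_M=E(x_M,w)$, so that $Z_M\to E(x,w)$. One root of $Z_M$ has the form $(\alpha,\lambda\ee^{\tau_M})$ with $\tau_M\to0$. The others remain in a compact subset of $\Db$ and contribute $o(1)$. By~\eqref{eq:simple},
\[
1=Q_\alpha(Z_M,\lambda\ee^{\tau_M})=Q_\alpha(Z_M,\lambda)-\tau_M\big(2\kappa_{v_\alpha}(\lambda)+o(1)\big).
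\]
With $c=\omega\sqrt{a/M}$, we have $x_M^\perp=(x^\perp-\overline c\,\overline\lambda^Mx)/\sqrt{1+\abs c^2}$. So~\eqref{eq:E} gives
\[
Q_\alpha(Z_M,\lambda)-1=\frac{a}{M+a}\big(w\,\overline\omega^2\overline\lambda^{2M}-1\big).
\]
Therefore $2nM\tau_M=na\,\kappa_{v_\alpha}(\lambda)^{-1}(w\,\overline\omega^2\overline\lambda^{2M}-1)+o(1)$. Since $W_\alpha(Z_M,\lambda\ee^{\tau_M})\to w$, (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
\textsc{Step I} We regard a family in $\Vc$ indexed by $G^k$ as a map $\Sigma\to S$ which depends on $\omega_0,\dots,\omega_{k-1}$ and $\lambda$. For $x\in C(\Sigma;S)$, put $\Gamma_x(\sigma,w)=E(x(\sigma),w)$. Let $\Ac_k\subseteq\Ac$ be the finite-dimensional space spanned by the functions $\xi(\omega_0,\dots,\omega_{k-1})\lambda^lw^j$ with $\abs l\leq k$ and $0\leq j\leq k$. Fix a dense sequence $(g_i)$ in $C(\bD_0)$ with $g_0=1$, and put $b_k=(1+1/n)^k$.

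We construct generic families $v^k$ indexed by $G^k$, and decreasing closed balls $\Bc_k$ of $C(\Sigma;S)$, such that $v^k$ is interior to $\Bc_k$ and
\begin{equation}\label{eq:kappa}
\norm{\kappa_{v^k}-b_k}_\infty<1.
\end{equation}
Take $\Bc_0=C(\Sigma;S)$, and let $v^0$ be a generic approximation of $\lambda\mapsto(\lambda,0)$.

Given $v^k$ and $\Bc_k$, take a large integer $M_k\geq k$. Put
\[
x^k=v^k\Big[M_k,\ \omega_k\sqrt{b_k/(nM_k)}\Big],
\]
which is a family indexed by $G^{k+1}$. On $\Ac_k$, let $L_k$ be the operator $S_{2nM_k}$ associated with $v^k$, and extend it linearly to $\Ac$ in any way. Note that $\chi_k^n=\lambda^{2nM_k}$. By Lemma~\ref{lem:trace} and dominated convergence, we may take $M_k$ so large that
\begin{gather}
\abs{L_kH}\leq2^{-k}\quad\text{on }(1-2^{-k})D_0,\label{eq:c1}\\
\norm{g_iL_kH}\leq3\norm{(g_i\circ\Gamma_{v^k})H}_\infty+2^{-k}\qquad(i\leq k),\label{eq:c2}\\
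\norm[\Big]{(L_kH)\circ\Gamma_{x}-\chi_k^n\exp\Big(\frac{b_k}{\kappa_{v^k}}(w\overline{\chi_k}-1)\Big)H}_2<2^{-k}\label{eq:c3}
\end{gather}
for $x=x^k$ and for every $H\in\Ac_k$ with $\norm H_\infty\leq1$. The choice is uniform in $H$, because these $H$ form a compact set and the operators $S_N$ are uniformly bounded on $\Ac_k$.

By Lemma~\ref{lem:twist}, we may also assume that $x^k$ is interior to $\Bc_k$, that $\norm{\kappa_{x^k}-b_{k+1}}_\infty<1$, and that
\begin{equation}\label{eq:c4}
\norm[\Big]{\Phi_{l,j}(v^k_\alpha)-\frac1{2n}\sum_{\omega\in G}\Phi_{l,j}(x_{\alpha,\omega})}<2^{-k}\qquad(\alpha\in G^k,\ \abs l\leq k,\ 0\leq j<n)
\end{equation}
for $x=x^k$. Choose a closed ball $\Bc_{k+1}\subseteq\Bc_k$ with centre $x^k$ and radius $\leq2^{-k}$ on which~\eqref{eq:c3} remains true. Finally, use Lemma~\ref{lem:generic} and (3) of Lemma~\ref{lem:twist} to choose a generic $v^{k+1}$, interior to $\Bc_{k+1}$, which satisfies~\eqref{eq:kappa} at the level $k+1$ and such that~\eqref{eq:c4} holds for $x=v^{k+1}$.

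\textsc{Step II} The $v^k$ converge uniformly to some $v\in\bigcap_k\Bc_k$. For fixed $\omega\in G^\N$, the map $v(\omega,\,\cdot\,)$ extends holomorphically to $\Db$, with $\abs{v(\omega,\lambda)}\leq\abs\lambda$. Subharmonicity, first in $\lambda$ and then in $w$, gives
\[
\log\abs{f(0)}\leq\int_\Sigma\log\abs{f(vv^T)}\leq\int_{\Sigma\times\T}\log\abs{f\circ\Gamma}
\]
for $f\in A(D_0)$. This is (1). Assertion (2) follows from~\eqref{eq:c1}, \eqref{eq:c2} and the density of $(g_i)$. Assertion (3) follows from~\eqref{eq:c3} with $x=v$, since $b_k/\kappa_{v^k}\to1$ uniformly by~\eqref{eq:kappa}.

The functional in (4) vanishes when $j<0$. When $0\leq j<n$, we may assume by density that $\phi$ is $\lambda^l$ times a function of finitely many $\omega_i$. For large $k$, the functional obtained by replacing $v$ with $v^k$ is a linear combination of the $\Phi_{l,j}(v^k_\alpha)$, so it belongs to $\Nc(D_0)$. By~\eqref{eq:c4}, these functionals form a Cauchy sequence in norm. Their weak-$*$ limit is the functional in (4).
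\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:model}]
We use the objects of Proposition~\ref{prop:construction}. Observe that $\ee^{-2}\leq\abs{U_k}\leq1$ and that $U_k=\ee^{-1}\sum_{j\geq0}\chi_k^{n-j}w^j/j!$. Each non-zero power of $\chi_k$ tends weakly to $0$. Hence, for $H\in\Ac$,
\begin{equation}\label{eq:weak}
\ee\,n!\,(L_kH)\circ\Gamma\to w^nH\qquad\text{weakly in }L^2(\Sigma\times\T).
\end{equation}

\textsc{Step I} Take $n=1$ and $H=1$. By Mazur's theorem, there are convex combinations $p_k$ of the $\ee L_{k'}1$, $k'\geq k$, such that $p_k\circ\Gamma\to w$ in $L^2(\Sigma\times\T)$. Then $(p_k)$ is a Montel sequence which converges in $L^2(\rho)$ to a unimodular function. A subsequence converges almost everywhere, and this proves (1).

\textsc{Step II} To prove (2), suppose that $P$ is a bounded operator on $A(D_0)^*$ which has separable range $Y$ and is the identity on $\Nc(D_0)$. Fix $n$ with
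\begin{equation}\label{eq:n}
\tfrac12\log n>2+72\,\ee^2\norm P.
\end{equation}
Let $\Ac'$ be a countable, uniformly dense subset of $\Ac$. We claim that we may assume the following.
\begin{itemize}
\item[$(*)$] For every $H\in\Ac'$ there are polynomials $q_k$ such that $q_k\circ\Gamma\to w^nH$ in $L^2$, $y(q_k)\to0$ for every $y\in Y$, and $\limsup_k\norm{gq_k}\leq3\ee\,n!\norm{(g\circ\Gamma)H}_\infty$ for every $g\in C(\bD_0)$.
\end{itemize}

For $\theta\in\T$, write $R_\theta f=f(\theta\,\cdot\,)$. Let $(y_i)$ be dense in the unit ball of $Y$. The Fourier coefficients of $\theta\mapsto y_i(R_\theta L_kH)$ are the values of $y_i$ on the homogeneous parts of $L_kH$, so they tend to $0$ as $k\to\infty$. Hence the functions $\theta\mapsto(2^{-i}y_i(R_\theta L_kH))_i$ tend weakly to $0$ in $L^2(\T;\ell^2)$. Apply Mazur's theorem to this sequence and to~\eqref{eq:weak} simultaneously, and pass to a subsequence. We obtain convex combinations $q_k$ of the $\ee\,n!\,L_{k'}H$, $k'\geq k$, such that $q_k\circ\Gamma\to w^nH$ in $L^2$ and, for almost every $\theta$, $y(R_\theta q_k)\to0$ for all $y\in Y$. One value of $\theta$ serves for all $H\in\Ac'$. The operator $R_\theta^*P(R_\theta^*)^{-1}$ has the same norm as $P$, is the identity on $\Nc(D_0)$, and has range $R_\theta^*Y$. Replacing $P$ with it, we get $(*)$.

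For $\phi\in L^1(\Sigma\times\T)$, let $\Psi(\phi)$ be the functional $f\mapsto\int\phi\,(f\circ\Gamma)$, whose norm is at most $\norm\phi_1$. The function $U_k^{-1}$ is a uniformly convergent power series in $w$. So (4) of Proposition~\ref{prop:construction} gives
\begin{equation}\label{eq:fixed}
P\Psi(U_k^{-1}\overline w^j)=\Psi(U_k^{-1}\overline w^j)\qquad(j<n).
\end{equation}

\textsc{Step III} Put $C=6+6\ee\,n!$. Fix an integer $K\geq(2nC\ee^2\norm P)^2$, and put $\eps=K^{-2}$ and $\delta=\eps/(4Kn)$. For $l=1,\dots,K$ we shall choose $H_l\in\Ac$, an index $k_l$, and polynomials $q_{l,j}$, $n<j\leq2n$. We write
\[
f_{l,j}=L_{k_l}(H_lw^j),\qquad y_{l,j}=P\Psi(U_{k_l}^{-1}\overline w^j)\qquad(0\leq j\leq2n),
\]
and $d_{l,j}=f_{l,j}-q_{l,j}$ for $n<j\leq2n$. We require that:
\begin{enumerate}
\item[(i)] $\norm{L_{k_l}(H_lh)}\leq6\norm h_\infty$ for every polynomial $h(w)$ of degree $\leq2n$;
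\item[(ii)] $\Re y_{l,j}(f_{l,j})>1/2$ for $0\leq j<n$;
\item[(iii)] $\abs{y_{l,j}(q_{l,j})}\leq1/n$, $\norm{d_{l,j}}\leq C$, and $\norm{d_{l,j}\circ\Gamma}_1\leq\delta$ for $n<j\leq2n$;
\item[(iv)] $\norm{d_{l',j}\,d_{l,j}}\leq C\eps$ for $l'<l$ and $n<j\leq2n$.
\end{enumerate}

Suppose that this has been done for $l'<l$, and put $g=\sum_{l'<l}\sum_{n<j\leq2n}\abs{d_{l',j}}$. The integral of $\log(1+g\circ\Gamma/\eps)$ is at most $Kn\delta/\eps=1/4$. Take a real trigonometric polynomial $u$ at uniform distance $<1/4$ from this function. Let $\widetilde u\in\Ac$ be its Herglotz transform in $w$, so that $\Re\widetilde u=u$ and $\widetilde u(\sigma,0)=\int_\T u(\sigma,w)\,\dd w$. By the mean value property and Jensen's inequality,
\[
\abs{\ee^{-\widetilde u}}\leq\frac{\ee^{1/4}}{1+g\circ\Gamma/\eps},\qquad
\int_{\Sigma\times\T}\ee^{-\widetilde u}=\int_\Sigma\ee^{-\widetilde u(\sigma,0)}\,\dd\sigma\geq\ee^{-1/2}.
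\]
A suitable partial sum $H_l\in\Ac$ of the exponential series of $\ee^{-\widetilde u}$ therefore satisfies
\begin{equation}\label{eq:H}
\norm{H_l}_\infty<2,\qquad\norm{(g\circ\Gamma)H_l}_\infty<2\eps,\qquad\Re\int H_l>\tfrac12.
\end{equation}

Now take $k_l$ large. By (2) of Proposition~\ref{prop:construction}, applied on a finite-dimensional space, (i) holds and $\norm{gf_{l,j}}\leq6\eps$. By (3) of the same proposition, $\norm{f_{l,j}\circ\Gamma-U_{k_l}H_lw^j}_2<\delta/2$. By that assertion and~\eqref{eq:fixed}, $y_{l,j}(f_{l,j})$ is as close to $\int H_l$ as we wish for $j<n$. This gives (ii).

For $n<j\leq2n$, choose $H\in\Ac'$ at uniform distance $<\delta/4$ from $U_{k_l}H_lw^{j-n}$, and so close to it that $H$ satisfies the first two inequalities in~\eqref{eq:H}. Let $q_{l,j}$ be a sufficiently late term of the sequence given by $(*)$. Then
\[
\norm{q_{l,j}}\leq6\ee\,n!,\qquad\norm{gq_{l,j}}\leq6\ee\,n!\,\eps,\qquad\norm{q_{l,j}\circ\Gamma-U_{k_l}H_lw^j}_2<\delta/2,
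\]
and $\abs{y_{l,j}(q_{l,j})}\leq1/n$. So (iii) and (iv) hold.

\textsc{Step IV} Fix $j$ with $n<j\leq2n$. By (iv), at each point of $\bD_0$ at most one of the $\abs{d_{l,j}}$ exceeds $\sqrt{C\eps}$. Thus $\sum_l\abs{d_{l,j}}\leq C+K\sqrt{C\eps}\leq2C$ on $\bD_0$. Choose $\gamma_l\in\T$ with $\gamma_ly_{l,j}(d_{l,j})\geq0$, and let $(s_l)$ be independent symmetric random signs. Then
\[
\begin{split}
\sum_{l=1}^K\abs{y_{l,j}(d_{l,j})}&=\mathbb E\Big[\Big(\sum_ls_ly_{l,j}\Big)\Big(\sum_ls_l\gamma_ld_{l,j}\Big)\Big]\\
&\leq2C\norm P\,\mathbb E\,\norm[\Big]{\sum_ls_lU_{k_l}^{-1}}_2\leq2C\ee^2\norm P\sqrt K.
\end{split}
\]
Sum over $j$. By the choice of $K$, there is an index $l$ with $\sum_{n<j\leq2n}\abs{y_{l,j}(d_{l,j})}\leq1$. For this $l$, put $a_j=y_{l,j}(f_{l,j})$. By (ii) and (iii),
\begin{equation}\label{eq:a}
\Re a_j>\tfrac12\quad(0\leq j<n),\qquad\sum_{n<j\leq2n}\abs{a_j}\leq2.
\end{equation}

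Let $V$ be a de la Vall\'ee Poussin kernel with $\norm V_1\leq3$ and $\widehat V(j)=1$ for $\abs j\leq2n$. Let
\[
h(w)=\sum_{i=1}^n\frac{w^{n-i}-w^{n+i}}{i}
\]
be Fej\'er's polynomial, which satisfies $\norm h_\infty\leq4$. Expanding in powers of $t$, we find
\[
\sum_{i=1}^n\frac{a_{n-i}-a_{n+i}}{i}=\int_\T\Big[P\Psi\big(U_{k_l}^{-1}V(tw)\big)\Big]\Big(L_{k_l}\big(H_l\,h(tw)\big)\Big)\,\dd t.
\]
By (i), the modulus of the right-hand side is at most $3\ee^2\norm P\cdot24$. By~\eqref{eq:a}, the real part of the left-hand side is at least $\frac12\log n-2$. This contradicts~\eqref{eq:n}.
\end{proof}

\section{General Domains}\label{sec:4}

\begin{deff}
A commuting $m$-tuple $T$ of operators on a Hilbert space $\mathcal H$ \emph{has an $H^\infty(D)$ calculus} if $p\mapsto p(T)$ extends to a bounded homomorphism on $H^\infty(D)$ which sends bounded pointwise null sequences to null sequences for the weak operator topology.

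A \emph{minimal boundary dilation} of $T$ is a commuting normal $m$-tuple $N$ on a Hilbert space containing $\mathcal H$, with joint spectrum in $\bD$, such that $p(T)$ is the compression of $p(N)$ to $\mathcal H$ for every polynomial $p$, and such that the vectors $\psi(N)h$, with $\psi\in C(\bD)$ and $h\in\mathcal H$, are total.
\end{deff}

\begin{teo}\label{teo:main}
For a bounded symmetric domain $D$, the following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $D$ is linearly isomorphic to a product of Euclidean balls;
\item[\textnormal{(2)}] every positive Henkin measure is strongly Henkin;
\item[\textnormal{(3)}] if a tuple has an $H^\infty(D)$ calculus, then so does each of its minimal boundary dilations;
\item[\textnormal{(4)}] every Jensen measure on $\bD$ is strongly Henkin;
\item[\textnormal{(5)}] the predual $\Nc(D)$ of $H^\infty(D)$ is complemented in its bidual;
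\item[\textnormal{(6)}] $A(D)$ is isomorphic, as a Banach space, to a complemented subspace of $A(D')$ for some product of balls $D'$, of any dimension.
\end{enumerate}
If they fail, then there are a Jensen measure $\rho$ on $\bD$ and a Montel sequence of polynomials which converges $\rho$-almost everywhere to a unimodular function. This $\rho$ is singular with respect to every strongly Henkin measure.
\end{teo}

The proof reduces to $D_0$ by means of the following lemma. We use the Jordan triple system of $D$, for which we refer to~\cite{Loos}, with the conventions of~\cite[Section 3]{Calzi2}. A tripotent $e$ splits $\C^m$ into the eigenspaces $V_1(e)$, $V_{1/2}(e)$ and $V_0(e)$ of the operator $\{e,e,\,\cdot\,\}$. Tripotents in $V_1(e)$ are orthogonal to those in $V_0(e)$. If $r$ is the rank of $D$, then $\bD$ is the set of tripotents of rank $r$.

\begin{lem}\label{lem:retract}
Suppose that $D$ is not linearly isomorphic to a product of balls. Then there are linear maps $\iota\colon D_0\to D$ and $\pi\colon D\to D_0$ with $\pi\circ\iota=\mathrm{id}$, and a vector $e'\in\ker\pi$, such that $\iota(\bD_0)+\T e'\subseteq\bD$.
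\end{lem}

\begin{proof}
The irreducible domains of rank $1$ are balls, so some irreducible factor of $D$ has rank $\geq2$. Take a tripotent $e$ of rank $2$ in that factor, and a tripotent $e'\in V_0(e)$ of rank $r-2$. The domain $D\cap V_1(e)$ is irreducible, of tube type and of rank $2$. Hence it is linearly isomorphic to a Lie ball
\[
\mathcal L_d=\Big\{z\in\C^d\colon\abs z^2+\sqrt{\abs z^4-\abs{z^Tz}^2}<1\Big\}
\]
with $d\geq3$ (cf.~\cite[\S4]{Loos}). The maps $\exp(2it\{e,e,\,\cdot\,\})$, $t\in\R$, preserve $D$. The Peirce projector onto $V_1(e)$ is the mean of $\ee^{-2it}\exp(2it\{e,e,\,\cdot\,\})$ over $[0,2\pi]$, so it maps $D$ into $D$. In the same way, the projection of $\C^d$ onto its first three coordinates maps $\mathcal L_d$ onto $\mathcal L_3$, being the mean of the identity and a real orthogonal map. Finally,
\[
z\mapsto\begin{pmatrix}z_1+iz_2&iz_3\\iz_3&z_1-iz_2\end{pmatrix}
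\]
identifies $\mathcal L_3$ with $D_0$. Let $\pi$ be the composite of these three maps, and $\iota$ the corresponding inclusion.

The \v Silov boundary of $\mathcal L_d$ consists of the unimodular multiples of the real unit vectors, so it contains that of $\mathcal L_3$. Therefore $\iota(\bD_0)$ consists of tripotents of rank $2$ in $V_1(e)$. Adding an element of $\T e'$ gives a tripotent of rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
\textsc{Step I} Assume (1). Then (6) is trivial, and (2) follows from Theorem~\ref{teo:balls}. So does (5), because a complemented subspace of a dual space is complemented in its own bidual.

Assume (2). Let $T$ have an $H^\infty(D)$ calculus, and let $N$ be a minimal boundary dilation, with spectral measure $\mathcal E$. For $h\in\mathcal H$, the measure $\langle\mathcal E(\,\cdot\,)h,h\rangle$ is positive and Henkin. For $\psi\in C(\bD)$ and any vector $h'$, the measure $\langle\mathcal E(\,\cdot\,)\psi(N)h,h'\rangle$ is absolutely continuous with respect to it, hence Henkin. By minimality, every functional $f\mapsto\langle f(N)h',h''\rangle$ belongs to $\Nc(D)$. Therefore $f(N)=\lim_{s\to1}(R_sf)(N)$ exists in the weak operator topology for every $f\in H^\infty(D)$. Since $\Nc(D)$ is the closed span of the Taylor coefficients, this extension has the required continuity. It is multiplicative, as one sees by passing to the limit in one factor at a time. So (3) holds.

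Assume (3), and let $\rho$ be a Jensen measure on $\bD$. Multiplication by the coordinates on $L^2(\rho)$ is a minimal boundary dilation of the zero tuple on the constants. Hence Montel sequences tend to $0$ weak-$*$ in $L^\infty(\rho)$, and (4) holds.

\textsc{Step II} Assume that (1) fails, and take $\iota$, $\pi$ and $e'$ as in Lemma~\ref{lem:retract}. Let $\rho_0$ and $(p_k)$ be given by (1) of Theorem~\ref{teo:model}. Let $\rho$ be the image of $\rho_0\otimes\dd t$ under the map $(Z,t)\mapsto\iota(Z)+te'$ on $\bD_0\times\T$. By subharmonicity in $t$, $\rho$ is a Jensen measure on $\bD$. Its image under $\pi$ is $\rho_0$. So the Montel sequence $(p_k\circ\pi)$ converges $\rho$-almost everywhere to a unimodular function $F$. For a non-zero positive measure $\nu\ll\rho$, we have $\int(p_k\circ\pi)\overline F\,\dd\nu\to\nu(\bD)\neq0$, so $\nu$ is not strongly Henkin. This proves the last two assertions and shows that (4) fails.

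Next, $\Nc(D)$ is not separably fixed in $A(D)^*$. Indeed, push-forward by $\iota$ maps $\Nc(D_0)$ into $\Nc(D)$. If $P$ had separable range and fixed $\Nc(D)$, then $\pi_*P\iota_*$ would contradict (2) of Theorem~\ref{teo:model}.

It remains to see that each of (5) and (6) provides such a $P$. Suppose that $Q$ projects $\Nc(D)^{**}$ onto $\Nc(D)$. For $\nu\in A(D)^*$, the functionals $R_s^*\nu$ are bounded in $\Nc(D)$. Take their weak-$*$ limit in $\Nc(D)^{**}$ along a fixed ultrafilter which converges to $s=1$, and apply $Q$. This defines a bounded projection of $A(D)^*$ onto the separable space $\Nc(D)$.

Suppose instead that $J\colon A(D)\to A(D')$ and $J'\colon A(D')\to A(D)$ are bounded, with $J'J=\mathrm{id}$, where $D'$ is a product of balls. By Theorem~\ref{teo:balls}, some operator $P'$ with separable range fixes $J'^*\Nc(D)$. Then $J^*P'J'^*$ has separable range and fixes $\Nc(D)$. So (5) and (6) fail as well.
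\end{proof}

The failure of (3) does not come from a singular summand which could be split off.

\begin{cor}
Suppose that $D$ is not linearly isomorphic to a product of balls. There is a representing measure $\mu$ on $\bD$ with the following properties, where $H^2(\mu)$ is the closure of the holomorphic polynomials in $L^2(\mu)$. Evaluation at each point of $D$ is bounded on $H^2(\mu)$, and the tuple of multiplications by the coordinates on $H^2(\mu)$ is irreducible, but this tuple has no $H^\infty(D)$ calculus.
\end{cor}

\begin{proof}
Take $\mu=(\rho+\beta)/2$, where $\rho$ is as in Theorem~\ref{teo:main} and $\beta$ is the probability measure on $\bD$ which is invariant under the linear automorphisms of $D$. Point evaluations are bounded because $\mu\geq\beta/2$. The joint kernel of the adjoint tuple consists of the constants. So a projection which commutes with the tuple maps the cyclic vector $1$ to a constant, and is therefore trivial. Finally, $f\mapsto\int f\overline F\,\dd\rho$ is continuous on $H^2(\mu)$ and tends to $1$ on the Montel sequence $(p_k\circ\pi)$. This excludes an $H^\infty(D)$ calculus.
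\end{proof}

\begin{oss}\label{oss:complex}
We can now answer the remaining parts of the question raised in~\cite{Calzi1}. The Cole--Range theorem for \emph{positive} measures holds on every $D$, with its classical proof. Indeed, if $\nu$ is a positive Henkin measure on $\bD$, then Lemma~\ref{lem:GKS} for $A(D)$ and the computation~\eqref{eq:CR} with $f=1$ give $\nu_s=0$. Thus every strongly Henkin measure on $\bD$ is absolut continuous with respect to a representing measure. By Theorem~\ref{teo:main}, the converse holds exactly for products of balls.

For \emph{complex} measures, both Henkin's theorem and the Cole--Range theorem hold only when $D$ is a ball. If the rank is at least $2$, write a maximal tripotent as $e+e'$, with $e$ primitive and $e'$ orthogonal to $e$. The image $\nu$ of $t\,\dd t$ under $t\mapsto e+te'$ annihilates $A(D)$, so it is Henkin. Let $\ell(z)e$ be the Peirce projection of $z$ onto $V_1(e)=\C e$. The powers of $(1+\ell)/2$ form a Montel sequence which equals $1$ on the support of $\nu$. Hence $\abs\nu$ is not Henkin. These powers converge boundedly to the characteristic function of $\{\ell=1\}$, so this set is null for every representing measure.
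\end{oss}

We conclude by showing that the corners of $D_0$ play no role in the failure of Henkin's theorem.

\begin{ex}\label{ex:smooth}
Intersect the square $[-1,1]^2$ with the disc of radius $13/10$ centred at $0$, and round the eight corners symmetrically by a small amount. We obtain the unit ball of a symmetric norm $\psi$ on $\R^2$ which is smooth away from $0$. It equals $s_1$ when $0\leq s_2\leq3s_1/4$, and it is a multiple of the Euclidean norm near the diagonal. By von Neumann's theorem (cf.~\cite[Theorem IV.2.1]{Bhatia}), $\psi$ evaluated at the singular values of $Z$ is a norm on the symmetric $2\times2$ matrices. This norm is smooth away from $0$, because $\psi$ has the stated form near the points where a singular value vanishes or is double. Its open unit ball $\Omega\subseteq D_0$ is therefore a circular convex domain in $\C^3$ with $C^\infty$ boundary.

Take $\Gamma$ and $(p_k)$ as in \textsc{Step I} of the proof of Theorem~\ref{teo:model}. The map $(\sigma,w)\mapsto\Gamma(\sigma,w/2)$ sends $\Sigma\times\T$ into $\partial\Omega$, and the image $\rho'$ of the Haar measure is a Jensen measure for $A(\Omega)$, by the same argument as before. Dilation in $w$ is a contraction on the elements of $L^2(\Sigma\times\T)$ which are holomorphic in $w$. Hence $2p_k(\Gamma(\sigma,w/2))\to w$ in $L^2$. So $(2p_k)$ is a Montel sequence on $\Omega$ which converges in $L^2(\rho')$ to a unimodular function.
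\end{ex}

\end{document}
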